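\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}

\theoremstyle{plain}
\newtheorem{Le}{Lemma}[section]
\newtheorem{Th}[Le]{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Le]{Definition}
\newtheorem{Rem}[Le]{Remark}
\newtheorem{Ex}[Le]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\clos}{clos}
\DeclareMathOperator{\intX}{int}
\newcommand{\BG}{\mathcal{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hU}{\widehat U}
\newcommand{\hu}{\widehat u}
\newcommand{\of}{\overline f}
\newcommand{\oB}{\overline B}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Simplicial Foliations of Minimal Locally Concave Functions\\ and a Criterion for Minimality}
\author{Claude}
\date{Autonomous unpublished manuscript}
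\maketitle

\begin{abstract}
Dobronravov proved that the extremal sets of a minimal locally concave function are covered by lines and by simplices with vertices on the boundary or in the contact zone. We show that, for an arbitrary domain in $\R^d$ and an arbitrary obstacle, the covering can be replaced by a single Borel partition that is compatible with taking faces and with all extremal sets. We also prove that every interior point outside the contact zone is the center of a balanced family of extremal segments and rays, in which each segment ends on the obstacle or meets the boundary non-transversally. On compact $C^{1,1}$ domains this property characterizes the minimal function. The characterization fails on $C^{1,\alpha}$ domains with $\alpha<1-2/d$.
\end{abstract}

\section{Introduction}
A function on a set $\Omega\subseteq\R^d$ is locally concave if it is concave along each segment contained in $\Omega$. We study the least locally concave function $\BG$ that lies above a given obstacle $f$. Such functions solve the homogeneous Monge--Amp\`ere equation away from the obstacle~\cite{CNS,Guan}, and they are the Bellman functions of many extremal problems in harmonic analysis~\cite{ISVZ,SV,SZ1,SZ2}. One usually computes them by guessing a foliation of the domain by pieces on which the function is affine.

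For convex domains, Carath\'eodory's theorem supplies a simplex of affinity through each point; see~\cite[Lemma 2]{CNS} and~\cite[Lemma 3.2]{DF}. Guan~\cite{Guan} treated nonconvex domains in the presence of a strictly concave majorant with the same boundary values. The general case is due to Dobronravov. His main theorem~\cite[Theorem 12.2]{D} says that a point of an extremal set lies either on a line contained in that set, or in the relative interior of a generalized simplex contained in it up to its finite vertices. These vertices belong to $\partial\Omega$ or to the contact zone, and at most one vertex is at infinity. He also proved a rule that goes back to~\cite{SV}: a one-dimensional extremal set cannot meet the free boundary transversally~\cite[Theorem 13.1]{D}. Extremal sets of higher dimension can do so~\cite[Example 13.5]{D}.

The simplices of~\cite{D} are chosen separately for each point and may cross each other. In dimension two and higher, nothing relates their boundary vertices to the obstacle. Their existence is also far from implying minimality: a constant function has such simplices however high it lies above $f$. We address these three points.
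\begin{enumerate}
\item Theorem~\ref{foliation} shows that the simplices and lines can be chosen \emph{simultaneously}, so that their relative interiors partition the noncontact set and each extremal set. The family is Borel, is closed under taking faces of positive dimension, and has all the properties listed in~\cite[Theorem 12.2]{D}. Lines occur only where no simplex exists. No hypothesis is added.
\item Theorem~\ref{star} gives a tangency principle for extremal sets of every dimension. From each point of such a set there issue at most $d+1$ segments or rays inside the set, whose directions have zero in their convex hull. Each segment ends on the obstacle or is not transversal to $\partial\Omega$. We call this configuration a star.
\item Theorem~\ref{criterion} is the converse. On a compact domain that is locally either convex or of class $C^{1,1}$, a locally concave majorant of $f$ equals $\BG$ in the interior \emph{if and only if} it has a star at each interior noncontact point. No regularity of the obstacle or of the majorant is required. Unbounded domains are allowed under a growth condition.
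\end{enumerate}
Examples show that the foliation cannot in general be continuous, that the first two statements cannot be realized by the same simplex, and that no H\"older class $C^{1,\alpha}$ with $\alpha<1$ can replace $C^{1,1}$ in all dimensions.

In Bellman function theory, minimality of a candidate is normally checked by constructing optimizers, as in~\cite{ISVZ,SV}. Theorem~\ref{criterion} replaces this step by a geometric test. Sufficient conditions for minimality in the related planar class of biconcave functions were given by Novikov~\cite{Nov}.

\subsection{Structure of the paper}
There are three parts, one for each theorem. The first recalls what we need about extremal sets and constructs stars. The second uses stars to build the foliation; it does not rely on the main theorem of~\cite{D}. The third proves the criterion for minimality. The examples close the second and third parts.

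\subsection{Description of the ideas of the proofs}
\begin{enumerate}
\item If there is no star at $x$, a linear functional separates the admissible directions from zero. With its help we cut a piece off the graph of $\BG$ over a star-shaped neighborhood of $x$.
\item We write $(x,1)\in\R^{d+1}$ as a sum of visible boundary vectors with the least total length, and break ties lexicographically. An exchange inequality shows that one choice is optimal at all points of the resulting simplex. The model here is the variational description of Delaunay and constrained Delaunay triangulations~\cite{Raj,She}. See also the partition of an open set by means of maximal balls in~\cite{KP}.
\item If a majorant is not minimal, then after subtracting an affine function it has a nondegenerate local maximum above the obstacle. This step uses the inward shift familiar from problems with state constraints~\cite{Son}. A parabolic blow-up at a generic maximum of this kind contradicts the existence of stars.
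\end{enumerate}

\subsection{Notation}
The set $\Omega\subseteq\R^d$ and the obstacle $f\colon\Omega\to[-\infty,+\infty]$ are arbitrary unless stated otherwise. A function with infinite values is concave if its subgraph is convex. As in~\cite{D}, we assume throughout that $\BG$ is finite on $\intX\Omega$. By $\of$ we denote the least upper semicontinuous function on $\clos\Omega$ that is not smaller than $f$.

A \emph{majorant} is a locally concave function $B\ge f$ on $\Omega$ that is finite on $\intX\Omega$. It is continuous there, so $B\ge\of$ on $\intX\Omega$, and the set
\[
U_B=\{x\in\intX\Omega\mid B(x)>\of(x)\}
\]
is open. We write $E_{>0}=U_{\BG}$. The rest of $\intX\Omega$ is the contact zone.

A \emph{generalized simplex} is a set $\conv\{v_1,\dots,v_k\}+\sum_{j=1}^r[0,\infty)e_j$, where $k\ge1$, $r\ge0$, and the vectors $(v_i,1)$, $(e_j,0)$ are linearly independent. The $v_i$ are its finite vertices, and the directions $e_j$ are its vertices at infinity. Relative interior is denoted by $\ri$. We write $z=(z',z_d)$ with $z'\in\R^{d-1}$.

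\part{On the ends of extremal segments}
\section{Supporting functionals and extremal sets}
Let $B$ be locally concave on $\Omega$ and finite on $\intX\Omega$. An affine functional $L$ \emph{supports} $B$ at $x\in\intX\Omega$ if $B\le L$ near $x$ and $B(x)=L(x)$. Such a functional always exists, and its gradient is called a supergradient.

\begin{Le}\label{support}
Let $L$ support $B$ at $x$.
\begin{enumerate}
\item If $[x,y]\subseteq\Omega$, then $B(y)\le L(y)$.
\item If a convex polytope $P\subseteq\intX\Omega$ contains $x$ and $B=L$ at its vertices, then $B=L$ on $P$, and $L$ supports $B$ at every point of $P$.
\end{enumerate}
\end{Le}
\begin{proof}
The first claim is concavity on $[x,y]$. It gives $B\le L$ on a convex neighborhood of $P$, while $B\ge L$ on $P$ by concavity.
\end{proof}

The next lemma is a form of the hereditary principle of~\cite{D,SZ1}.
\begin{Le}\label{glue}
Let $W\subseteq\R^d$ be closed, and let $A$ be an affine functional with $A\ge B$ on $\Omega\cap\partial W$. Then the function $G$ equal to $\min(A,B)$ on $\Omega\cap W$ and to $B$ on $\Omega\setminus W$ is locally concave.
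\end{Le}
\begin{proof}
Let $[p,q]\subseteq\Omega$, and let $\ell$ be affine with $\ell\le G$ at $p$ and $q$. Then $\ell\le B$ on $[p,q]$. An endpoint of a component of $W\cap[p,q]$ either lies in $\partial W$ or is one of $p,q$. In both cases $\ell\le A$ there. Hence $\ell\le A$ on $W\cap[p,q]$, and $\ell\le G$ on $[p,q]$.
\end{proof}

\begin{Def}[\cite{D}]
Let $L$ be an affine functional and $l$ an affine subspace. The set $\widetilde E(L,l)$ consists of the points $x\in E_{>0}\cap l$ with $\BG(x)=L(x)$ that have a closed convex neighborhood $W\subseteq E_{>0}$ with two properties: $\BG\le L$ on $W$, and $l$ cuts the convex set $W\cap\{\BG=L\}$ in a face whose affine hull is $l$. The \emph{extremal set} $E(x,L,l)$ is the component of $x$ in $\widetilde E(L,l)$.
\end{Def}

\begin{Le}\label{inside}
Let $x\in\widetilde E(L,l)$ be a convex combination of $y_1,\dots,y_k$ with positive coefficients. Suppose that the segments $[x,y_i]$ lie in $E_{>0}$ and that $\BG$ agrees with one affine function on their union. Then these segments lie in $E(x,L,l)$.
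\end{Le}
\begin{proof}
We have $\BG(y_i)\le L(y_i)$, and the weighted averages of the two sides both equal $L(x)$. So $\BG=L$ on the segments. By the definition of a face, their initial pieces lie in $l$, whence $y_i\in l$. It remains to quote~\cite[Lemma 11.9]{D}: if $x\in\widetilde E(L,l)$, $[x,y]\subseteq E_{>0}\cap l$ and $\BG(y)=L(y)$, then $[x,y]\subseteq E(x,L,l)$.
\end{proof}

\section{On the tangency principle in all dimensions}
Following~\cite{D}, we say that a pair $(x,v)$ satisfies the \emph{cone condition} if $[x,z)\subseteq\intX\Omega$ for all $z\in\clos\Omega$ sufficiently close to $v$.

\begin{Rem}\label{transversal}
Suppose that $[x,v)\subseteq\intX\Omega$, $v\in\partial\Omega$, and $\Omega=\{z_d\ge h(z')\}$ near $v$ with $h\in C^1$. If $[x,v]$ is not tangent to $\partial\Omega$ at $v$, the cone condition holds. Indeed, for $z$ near $v$ the function $z_d-h(z')$ strictly increases along an initial piece of $[z,x]$ of fixed length, and the rest of $[z,x]$ is close to a compact part of $[x,v)$.
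\end{Rem}

\begin{Def}
Let $B$ be a majorant and $x\in U_B$. A \emph{leg} at $x$ is a ray from $x$ contained in $U_B$, or a half-open segment $[x,v)\subseteq U_B$ with $v\notin U_B$, on which $B$ is affine. A leg is \emph{admissible} in each of the following cases:
\begin{enumerate}
\item it is a ray;
\item the limit of $B$ at $v$ along the leg equals $\of(v)$ (this is automatic if $v\in\intX\Omega$);
\item the pair $(x,v)$ violates the cone condition.
\end{enumerate}
A \emph{star} of $B$ at $x$ is a nonempty finite family of admissible legs at $x$ such that $B$ agrees with one affine function on their union, and their directions $\theta_i$ satisfy $\sum\lambda_i\theta_i=0$ for some $\lambda_i>0$.
\end{Def}

\begin{Th}\label{star}
Let $L$ support $\BG$ at $x\in E_{>0}$. Then $\BG$ has a star at $x$ with at most $d+1$ legs, on which $\BG=L$. If $x\in\widetilde E(L,l)$, the star lies in $E(x,L,l)$.
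\end{Th}
If $l$ is a line, the star consists of the two halves of the extremal set, and we recover~\cite[Theorem 13.1]{D}.

\begin{proof}
We may assume that $x=0$ and $L=0$. By Lemma~\ref{support}, $f\le\BG\le0$ on
\[
\Sigma=\{z\in\Omega\mid[0,z)\subseteq\intX\Omega\}.
\]
For $\theta\in S^{d-1}$ put $\rho(\theta)=\sup\{r\mid[0,r\theta]\subseteq E_{>0}\}$. This function is lower semicontinuous. Hence the set $\Theta_0$ of those $\theta$ for which $\BG(r\theta)=0$ whenever $0\le r<\rho(\theta)$ is closed. Let $\Theta\subseteq\Theta_0$ consist of the directions whose legs are admissible. By Carath\'eodory's theorem and Lemma~\ref{inside}, it suffices to prove that $0\in\conv\Theta$.

{\bf 1) The set $\Theta$ is closed.} Let $\theta\in\Theta_0\setminus\Theta$ and $v=\rho(\theta)\theta$. Then $v\in\partial\Omega$, the pair $(0,v)$ satisfies the cone condition, and $\of(v)\ne0$. The points of $\Omega$ near $v$ lie in $\Sigma$, so $\of(v)<0$. For $r$ slightly larger than $\rho(\theta)$ we have $r\theta\notin\clos\Omega$, since otherwise the cone condition would give $v\in\intX\Omega$. Thus $\rho$ is continuous at $\theta$. The cone condition and the inequality $\of<0$ persist near $v$, so directions close to $\theta$ are not in $\Theta$.

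{\bf 2) Construction of a neighborhood.} Assume that $0\notin\conv\Theta$. Take a linear functional $\ell$ with $\ell>1$ on $\Theta$, and $r_0>0$ with $\{|z|\le r_0\}\subseteq E_{>0}$. To every direction $\theta$ we assign a closed neighborhood $O\subseteq S^{d-1}$ and a radius $r$. They define a sector $[0,r]O$ with base $rO$.
\begin{itemize}
\item If $\theta\in\Theta$, take $r=r_0$ and require $\ell>1$ on $O$.
\item If $\theta\notin\Theta_0$, take $r<\rho(\theta)$ with $\BG(r\theta)<0$. Require that the sector lie in $E_{>0}$ and that $\BG<0$ on the base.
\item If $\theta\in\Theta_0\setminus\Theta$, take $r$ slightly larger than $\rho(\theta)$. Require that the base miss $\clos\Omega$, and that the sector be covered by a shorter sector lying in $E_{>0}$ and a small neighborhood of $v$ from Step 1.
\end{itemize}
In each case the points of $\Omega$ in the sector belong to $\Sigma$, and $\of<0$ at the points of $\clos\Omega$ in the sector. Here we use that $\of<\BG$ on $E_{>0}$. Choose finitely many sectors $[0,r_j]O_j$ such that the interiors of the $O_j$ cover the sphere. Their union $W$ is a compact neighborhood of $0$.

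{\bf 3) Cutting the graph.} Put $A=\delta(\ell-r_0)$. For small $\delta>0$ we have $A\ge f$ on $W\cap\Omega$, and $A>\BG$ on all chosen bases of the first two kinds. Let $z=s\theta\in\Omega\cap\partial W$, and choose $j$ with $\theta$ in the interior of $O_j$. Then $s\ge r_j$. Since $z\in\Sigma$, the segment $[0,z]$ lies in $\Omega$. Hence the $j$th base is not of the third kind, and $\BG(r_j\theta)<A(r_j\theta)$. As $\BG(0)>A(0)$, concavity gives $\BG(z)<A(z)$. Lemma~\ref{glue} now produces a majorant smaller than $\BG$ at $0$, a contradiction.
\end{proof}

\part{On the foliation by simplices}
\section{The structural theorem}
\begin{Th}\label{foliation}
To each $x\in E_{>0}$ one can assign a set $C(x)$ so that the following statements hold.
\begin{enumerate}
\item The set $C(x)$ is a line or a generalized simplex with at most one vertex at infinity, and $x\in\ri C(x)$. Its finite vertices lie in $\partial E_{>0}$, all its other points lie in $E_{>0}$, and $\BG$ is affine on $C(x)\cap E_{>0}$.
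\item If $y\in C(x)\cap E_{>0}$, then $C(y)$ is the face of $C(x)$ that has $y$ in its relative interior. In particular, the sets $\ri C(x)$ form a partition of $E_{>0}$.
\item Whenever $x\in\widetilde E(L,l)$, we have $C(x)\cap E_{>0}\subseteq E(x,L,l)$.
\item The set $C(x)$ is a line only if no generalized simplex has the properties in statement $1$.
\item The assignment is Borel: the points at which $C(x)$ is a line form a Borel set, and the directions of the lines and the suitably ordered vertices of the simplices are Borel functions of $x$.
\end{enumerate}
\end{Th}
Statements 1 and 3 for a single point are the main theorem of~\cite{D}. The proof has three steps. We select a simplex by minimizing a cost, show that the selections at different points agree, and then treat the points for which there is nothing to select.

\subsection{Optimal decompositions}
Put $\hU=\{(tx,t)\mid x\in E_{>0},\ t>0\}$ and $\hu(tx,t)=t\BG(x)$. The function $\hu$ is locally concave on the open cone $\hU\subseteq\R^{d+1}$. Its supporting functionals are linear and correspond to those of $\BG$.

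\begin{Def}
Let $L$ support $\hu$ at $X\in\hU$. A nonzero vector $V\notin\hU$ is an \emph{end} of $(X,L)$ if $[X,V)\subseteq\hU$ and $\hu=L$ on $[X,V)$. A \emph{decomposition} of $X$ is a representation $X=V_1+\dots+V_k$ by ends of $(X,L)$. Its \emph{mass} is $\sum|V_i|$.
\end{Def}

Being an end is unaffected by multiplying $X$ or $V$ by a positive number. Ends have nonnegative last coordinate. For $X=(x,1)$, an end $(v,1)$ describes a leg $[x,v)$, and an end $(e,0)$ describes a ray. These legs need not be admissible. No end is a positive multiple of $X$, so a decomposition has at least two terms and its mass exceeds $|X|$.

Decompositions do not depend on $L$. Indeed, if $L'$ also supports $\hu$ at $X$, then $L'(V_i)\ge L(V_i)$ by Lemma~\ref{support}. Summing over $i$ shows that all these are equalities.

List the monomials of degree at most $2d+1$ on $\R^{d+1}$ as $\varphi_0=1,\varphi_1,\dots,\varphi_N$. The \emph{cost} of a finite family of vectors is
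\[
\Big(\sum_i|V_i|\,\varphi_j\big(V_i/|V_i|\big)\Big)_{j=0}^N\in\R^{N+1},
\]
where zero vectors contribute zero. It is continuous in the $V_i$, and each summand is positively homogeneous. We compare costs lexicographically, so mass is compared first. A decomposition of $X$ is \emph{optimal} if its terms are linearly independent and no decomposition of $X$ has smaller cost.

\begin{Le}\label{optimal}
If $X$ has a decomposition, it has an optimal one, unique up to the order of the terms. Such $X$ form a Borel set, and the suitably ordered terms are Borel functions of $X$.
\end{Le}
\begin{proof}
{\bf 1) Reduction.} Suppose that the terms of a decomposition satisfy a nontrivial relation $\sum c_iV_i=0$. Replacing $V_i$ by $(1+tc_i)V_i$ adds $t\gamma$ to the cost, with a fixed vector $\gamma$. Changing the sign of the relation, we may assume that $\gamma\le0$. Then $\sum c_i|V_i|\le0$, so some $c_i$ is negative, and we can increase $t$ until a term vanishes. Repeating this, we make the terms independent without raising the cost.

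{\bf 2) Existence.} Let $R$ be the set of tuples $(X,V_0,\dots,V_d)$ in which the nonzero $V_i$ form a decomposition of $X$. Let $\overline R$ be its closure in $\hU\times(\R^{d+1})^{d+1}$. We claim that if a tuple of mass $m$ lies in $\overline R\setminus R$, then $X$ has a decomposition of mass less than $m$.

Approximate the tuple by tuples from $R$. Supergradients are locally bounded, so along a subsequence the corresponding functionals converge to a functional $L$ supporting $\hu$ at $X$. Each nonzero $V_i$ lies outside $\hU$ and has nonnegative last coordinate. By continuity of $\hu$, the first point of $[X,V_i]$ outside $\hU$ is an end of $(X,L)$. It is a positive multiple of $V_i+a_iX$ for some $a_i\ge0$. The sum $a=\sum a_i$ is positive, because the tuple is not in $R$. The vectors $(V_i+a_iX)/(1+a)$ form a decomposition of $X$. Its mass is at most $(m+a|X|)/(1+a)$, which is less than $m$ since $m>|X|$. The claim follows.

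The fiber of $\overline R$ over $X$ is closed and nonempty, and mass has compact sublevel sets on it. Minimizing the coordinates of the cost one after another, we obtain a tuple of least cost in the fiber. By the claim and Step 1, it lies in $R$ and reduces to an optimal decomposition.

{\bf 3) Uniqueness.} Two optimal decompositions give measures $\sum|V_i|\delta_{V_i/|V_i|}$ with at most $d+1$ atoms each and equal moments up to degree $2d+1$. Polynomials of that degree interpolate arbitrary data at $2d+2$ points, so the measures coincide.

{\bf 4) Measurability.} Strict lexicographic inequality is an $F_\sigma$ relation. Therefore the tuples of $\overline R$ that do not have least cost in their fiber form the projection of a $\sigma$-compact set. From the remaining tuples keep those whose nonzero entries are independent, come first, and are listed in lexicographic order. This is a Borel set that projects injectively to $\hU$. The Lusin--Souslin theorem, which says that injective continuous images of Borel sets are Borel, completes the proof.
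\end{proof}

\begin{Le}\label{inscribed}
Let $X=V_1+\dots+V_k$ be optimal, and let $L$ support $\hu$ at $X$. If $Y=\sum c_iV_i$, where $c_i\ge0$ and at least two $c_i$ are positive, then $Y\in\hU$ and $\hu(Y)=L(Y)$.
\end{Le}
\begin{proof}
The simplex $\Delta=\conv\{kV_1,\dots,kV_k\}$ has barycenter $X$. Put $\Delta_t=(1-t)X+t\Delta$, and let $t_0\in(0,1]$ be the least $t$ with $\Delta_t\nsubseteq\hU$. By Lemma~\ref{support}, $\hu=L$ on $\Delta_t$ for $t<t_0$. Hence each point $W=\sum w_iV_i$ of $\Delta_{t_0}\setminus\hU$ is an end of $(X,L)$. If two of the $w_i$ were positive, we would have $|W|<\sum w_i|V_i|$, and for small $\varepsilon>0$ the decomposition
\[
X=\varepsilon W+\sum(1-\varepsilon w_i)V_i
\]
would have smaller mass. So $W$ is a vertex of $\Delta$. Thus $t_0=1$, and all points of $\Delta$ other than its vertices lie in $\hU$. The lemma follows by continuity and homogeneity.
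\end{proof}

\subsection{On the agreement of optimal decompositions}
An end visible from one point may be hidden from another. We find a substitute by sweeping a triangle, as in~\cite[Section 12]{D}, and observe that the substitution decreases mass.

\begin{Le}\label{exchange}
Let $L$ support $\hu$ at $X$, let $[X,Y]\subseteq\hU$, and let $\hu(Y)=L(Y)$. Suppose that $X=Y+\sum V_i$, where the $V_i$ are ends of $(X,L)$, and that $Y=\sum W_j$ is a decomposition of $Y$. Then either the $V_i$ and $W_j$ together form a decomposition of $X$, or $X$ has a decomposition of mass less than $m=\sum|V_i|+\sum|W_j|$.
\end{Le}
\begin{proof}
By Lemma~\ref{support}, $L$ supports $\hu$ at $Y$, so the $W_j$ are ends of $(Y,L)$. Fix $j$, put $Y_t=(1-t)Y+tW_j$, and let $t_0\in(0,1]$ be the least $t$ with $[X,Y_t]\nsubseteq\hU$. For $t<t_0$ we have $\hu=L$ on $[X,Y_t]$. By continuity, the first point of $[X,Y_{t_0}]$ outside $\hU$ is an end of $(X,L)$. It is a positive multiple of
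\[
W_j'=W_j+a_jX+b_jY,\qquad a_j,b_j\ge0.
\]
Let $a=\sum a_j$ and $b=\sum b_j$. If $a+b=0$, the first alternative holds. Otherwise we use the identity
\[
(1+a+b)X=(1+b)\sum V_i+\sum W_j'.
\]
Since $|Y|<\sum|W_j|$ and $|X|<m$,
\[
(1+b)\sum|V_i|+\sum|W_j'|\le m+a|X|+b\Big(|Y|+\sum|V_i|\Big)<(1+a+b)m.
\]
Dividing by $1+a+b$ gives the second alternative.
\end{proof}

\begin{Le}\label{agree}
Let $X=\sum V_i$ be optimal, and let $Y=\sum c_iV_i\in\hU$ with $c_i\ge0$. Then the nonzero vectors $c_iV_i$ form the optimal decomposition of $Y$.
\end{Le}
\begin{proof}
At least two $c_i$ are positive. By Lemmas~\ref{inscribed} and~\ref{support}, the vectors in question form a decomposition of $Y$. After scaling $Y$ we may assume that all $c_i<1$. Suppose that $Y=\sum W_j$ has smaller cost. Then the family made of the $W_j$ and the $(1-c_i)V_i$ has smaller cost than the family of the $V_i$; in particular, its mass is no larger. Apply Lemma~\ref{exchange} to $X=Y+\sum(1-c_i)V_i$. Both alternatives contradict optimality.
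\end{proof}

\subsection{Points without a decomposition}
Let $Z$ be the set of $x\in E_{>0}$ for which $(x,1)$ has no decomposition. For $x\in Z$, let $D(x)$ be the set of vectors $e$ such that $x+\R e\subseteq E_{>0}$ and $\BG$ is affine on $x+\R e$.

\begin{Le}\label{lines}
For $x\in Z$, the set $D(x)$ is a nonzero linear subspace. If $y\in x+D(x)$, then $y\in Z$ and $D(y)=D(x)$. The map $D$ is Borel.
\end{Le}
\begin{proof}
Let $L$ support $\BG$ at $x$. Suppose that rays from $x$ with directions $e_1,\dots,e_k$ lie in $E_{>0}\cap\{\BG=L\}$, and that $\sum\mu_ie_i=0$ with all $\mu_i>0$. We claim that the span of the $e_i$ lies in $D(x)$. The polytopes $x+t\conv\{e_1,\dots,e_k\}$ increase with $t$ and exhaust the translate of this span through $x$. While they lie in $E_{>0}$, we have $\BG=L$ on them. If they leave $E_{>0}$, take a point $v\notin E_{>0}$ in the first one that does. Then $(v,1)$ is an end, and $x-v$ is a nonnegative combination of the $e_i$. This gives a decomposition of $(x,1)$, which is impossible. The claim is proved.

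On a line of affinity through $x$ we have $\BG=L$. Applying the claim to $\pm e,\pm e'$ shows that $D(x)$ is a subspace. Next, consider the star given by Theorem~\ref{star}. Its balance relation has the form $\sum\lambda_i(v_i-x)+\sum\mu_je_j=0$. If the first sum were nonempty, the normalization $\sum\lambda_i=1$ would give the decomposition $(x,1)=\sum\lambda_i(v_i,1)+\sum\mu_j(e_j,0)$. So all legs are rays, and $D(x)\ne\{0\}$ by the claim.

Let $y\in x+D(x)$, $y\ne x$. In the equality $(x,1)=(y,1)+(x-y,0)$ the last vector is an end. By Lemma~\ref{exchange}, a decomposition of $(y,1)$ would give one of $(x,1)$. Hence $y\in Z$. Since $\BG=L$ on $x+D(x)$, we have $D(x)\subseteq D(y)$, and equality follows by symmetry.

Finally, let $x_n\to x$ in $Z$, and let $e_n\in D(x_n)$ tend to $e\ne0$. Then $\BG$ is affine on the component of $x$ in $E_{>0}\cap(x+\R e)$. If this component had an endpoint, $(x,1)$ would have a decomposition. So $e\in D(x)$. It follows that $\dim D$ is upper semicontinuous on $Z$ and that $D$ is continuous on each level set of $\dim D$.
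\end{proof}

\begin{proof}[Proof of Theorem~\ref{foliation}]
For $x\notin Z$, take the optimal decomposition $(x,1)=\sum V_i$ and put
\[
C(x)=\Big\{y\in\R^d\ \Big|\ (y,1)=\sum c_iV_i\text{ for some }c_i\ge0\Big\}.
\]
This is a generalized simplex with $x$ in its relative interior. By Lemma~\ref{inscribed}, $V_i+V_j\in\hU$ for $i\ne j$, so at most one $V_i$ has last coordinate zero. The same lemma gives the rest of statement~1, and Lemma~\ref{agree} gives statement~2.

For $x\in Z$, project the coordinate vectors orthogonally to $D(x)$, let $e(x)$ be the first nonzero projection, and put $C(x)=x+\R e(x)$. Statements 1 and 2 follow from Lemma~\ref{lines}.

If $y\in C(x)\cap E_{>0}$, the segment $[y,x]$ extends beyond $x$ inside this set. So Lemma~\ref{inside} gives statement~3. A simplex as in statement~1 yields a decomposition of $(x,1)$, which proves statement~4. Statement~5 follows from Lemmas~\ref{optimal} and~\ref{lines}.
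\end{proof}

\section{On the limits of the structural theorem}
\begin{Ex}[No continuous choice]
On the ball $\Omega=\{|z|\le1/2\}\subseteq\R^3$ consider
\[
u(z)=-\max(z_3,0)^4(1+z_1^2)-\max(-z_3,0)^4(1+z_2^2).
\]
Let $f=u$ on $\partial\Omega$ and $f=-\infty$ inside. For $z_3>0$, the Hessian of $u$ in the variables $z_1,z_3$ has determinant $z_3^6(24-40z_1^2)>0$ and is negative definite. The lower half is similar, so the $C^2$ function $u$ is concave. Each point lies on a chord along which $u$ is constant, and hence $\BG=u$. The only segments of affinity are parallel to the second axis in the upper half, and to the first axis in the lower half. Thus every choice of $C(x)$ is discontinuous on the equatorial disk.
\end{Ex}

\begin{Ex}[Inscribed simplices need transversal vertices]
Let
\[
\Omega=\{z\in\R^2\mid |z_1|\le1,\ 2|z_1|-1\le z_2\le z_1^2\}.
\]
Put $f=0$ at the three corners and $f=-\infty$ elsewhere. Then $\BG=0$ on the two straight sides, and hence on the tangents to the parabola that join these sides. So $\BG\equiv0$. The corners $(\pm1,1)$ are not visible from an interior point $x$. Therefore the admissible legs at $x$ end at $(0,-1)$ or at the two points where tangents from $x$ touch the parabola. A simplex in $\Omega$ cannot have two vertices on the parabola, and the only tangents through $(0,-1)$ are the straight sides. Consequently, every simplex as in statement~1 of Theorem~\ref{foliation} has a vertex $v$ for which $[x,v)$ is not admissible.
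\end{Ex}

\part{On the criterion for minimality}
\section{Stars characterize the minimal function}
\begin{Def}
A closed set $\Omega$ is \emph{regular} if near each boundary point, in suitable orthonormal coordinates, it has the form $\{z_d\ge h(z')\}$, where the real-valued function $h$ is convex or of class $C^{1,1}$.
\end{Def}

\begin{Th}\label{criterion}
Let $\Omega$ be regular, and let $B$ be a majorant. If $\Omega$ is unbounded, assume that $B-\BG=o(w)$ as $z\to\infty$ in $\intX\Omega$, for some locally concave $w\colon\Omega\to(0,\infty)$. Then $B=\BG$ on $\intX\Omega$ if and only if $B$ has a star at every point of $U_B$.
\end{Th}
Some condition at infinity is needed, as the example $f=0$, $B=z_2$ on the half-plane $\{z_2\ge0\}$ shows. Necessity of stars is Theorem~\ref{star}. Sufficiency follows from Lemmas~\ref{peak} and~\ref{nopeak} below. Since $\BG$ may be unbounded below near the boundary, we begin with an approximation.

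\subsection{Approximation by bounded functions}
Let $G$ be finite and locally concave on $\intX\Omega$. The functions $h$ are locally Lipschitz, so all interior points near a given boundary point are visible from one interior point. By Lemma~\ref{support}, $G$ is bounded above on each set $\Omega_R=\{z\in\intX\Omega\mid|z|<R\}$.

\begin{Le}\label{approx}
For every $R$, the function $G$ is the pointwise limit on $\Omega_R$ of bounded locally concave functions $G_k\ge G$.
\end{Le}
\begin{proof}
For each $y\in\Omega$ we choose an open ball $N_y$ centered at $y$, and convex sets $\Gamma_y(z)\subseteq\intX\Omega$ for $z\in N_y\cap\intX\Omega$. The concentric ball of twice the radius is denoted by $2N_y$.

(a) If $\Omega$ is convex near $y$, in particular if $y$ is interior, take $N_y$ small and $\Gamma_y(z)=2N_y\cap\intX\Omega$.

(b) Otherwise, use coordinates with $\nabla h(y')=0$. Choose $r>0$ and $N_y$ so that $z+v\in\intX\Omega$ whenever $z\in\Omega\cap\clos(2N_y)$, $0<v_d\le r$ and $|v'|\le4v_d$. Put
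\[
\Lambda_y=\{v\mid|v'|\le v_d\},\qquad\Gamma_y(z)=z+\{v\in\Lambda_y\mid v_d\le r\}.
\]
Let $p$ be a supergradient of $G$ at $x\in2N_y\cap\intX\Omega$. For $v_d=r$ and $|v'|\le4r$, the point $x+v$ stays in a compact subset of $\intX\Omega$. Hence $p\cdot v\ge G(x+v)-G(x)\ge-C$, that is, $p_d\ge4|p'|-C/r$. Thus all sufficiently large supergradients at such points $x$ belong to $\Lambda_y$.

Cover $\clos\Omega_R$ by finitely many of the balls $N_y$, and set
\[
g_y(z)=\sup_{x\in\Gamma_y(z)}\big(G(x)-k|x-z|\big),\qquad z\in N_y\cap\intX\Omega.
\]
Then $g_y\ge G$. When $z$ runs over a segment, the admitted pairs $(z,x)$ form a convex set on which the expression is concave. So $g_y$ is locally concave. For each $\rho>0$ there is a compact subset of $\intX\Omega$ that meets every $\Gamma_y(z)$ within distance $\rho$ of $z$. Hence $g_y\ge-C_\rho-k\rho$. Since $G$ is bounded above, $g_y$ is bounded, and for large $k$ only points with $|x-z|\le2\rho$ matter in the supremum, uniformly in $z$. It follows that $g_y\to G$ pointwise, and that for large $k$ any two functions of type (a) agree on their common domain.

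It remains to compare $g_y$ of type (b) with any other $g_{\tilde y}$. The supremum for $g_y(z)$ is attained at a point $x$ close to $z$. By the optimality condition for concave maximization, $G$ has a supergradient $p$ at $x$ such that $v=x-z$ maximizes $p\cdot v-k|v|$ on $\Lambda_y$. If $|p|>k$, then $p\in\Lambda_y$ and this expression is unbounded. Therefore $|p|\le k$ and $p\cdot(x-z)=k|x-z|$. So either $x=z$, or $|p|=k$ and $x-z$ is a small positive multiple of $p$. In both cases $x\in\Gamma_{\tilde y}(z)$. For any $\tilde x$ in this convex set,
\[
G(\tilde x)-k|\tilde x-z|\le G(x)+p\cdot(\tilde x-x)-p\cdot(\tilde x-z)=g_y(z),
\]
with equality at $\tilde x=x$. Hence $g_{\tilde y}(z)=g_y(z)$, and the functions $g_y$ together define $G_k$.
\end{proof}

\subsection{Peaks of a majorant}
Let $\oB\colon\Omega\to[-\infty,\infty)$ be the upper semicontinuous envelope of $B|_{\intX\Omega}$.
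\begin{Def}
A point $y\in\Omega$ is a \emph{peak} if there are an affine functional $A$ and $c>0$ such that $\oB(y)=A(y)>\of(y)$ and $\oB(z)\le A(z)-c|z-y|^2$ for all $z\in\Omega$ near $y$.
\end{Def}

\begin{Le}\label{peak}
Under the assumptions of Theorem~\ref{criterion}, if $B\ne\BG$ somewhere in $\intX\Omega$, then $B$ has a peak.
\end{Le}
\begin{proof}
Put $G=\BG$ if $\Omega$ is bounded, and $G=\BG+\delta w$ with small $\delta>0$ otherwise. The interior points where $B>G$ form a nonempty subset of some $\Omega_{R-1}$. Lemma~\ref{approx} gives a bounded locally concave $g\ge G$ on $\Omega_R$ with $M_0=\sup(B-g)\in(0,\infty)$. Let
\[
\varepsilon=M_0/(4R^2),\qquad M=\sup_{\Omega_R}\big(B-g+\varepsilon|z|^2\big)\ge M_0.
\]
Take a convergent maximizing sequence for $M$. Its limit $y_0$ satisfies $|y_0|\le R-1$.

Choose a small open ball $N$ centered at $y_0$, a unit vector $n$, and $r>0$ such that $z+sn\in\Omega_R$ for $z\in\Omega\cap\clos N$ and $0<s\le r$. The function $g_s(z)=g(z+sn)$ is continuous on $N\cap\Omega$. For $s\le r/2$ and $z\in N\cap\Omega$, concavity on $[z,z+rn]$ gives
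\[
f(z)\le G(z)\le G(z+sn)+\frac{s}{r-s}\big(G(z+sn)-G(z+rn)\big)\le g_s(z)+Cs.
\]
Hence $\of\le g_s+Cs$ on $N\cap\Omega$. In the same way, $g\le g_s+Cs$ on $N\cap\intX\Omega$. Therefore the upper semicontinuous function
\[
\Phi_s(z)=\oB(z)-g_s(z)+\varepsilon|z|^2-\tfrac\varepsilon2|z-y_0|^2,\qquad z\in N\cap\Omega,
\]
does not exceed $M+Cs-\frac\varepsilon2|z-y_0|^2$. Testing it on the maximizing sequence shows that $\liminf_{s\to0}\sup\Phi_s\ge M$. So for small $s$ it attains its maximum at a point $y\in N\cap\Omega$, and $\oB(y)\ge g_s(y)+M_0/2>\of(y)$. In the inequality $\Phi_s(z)\le\Phi_s(y)$, bound $g_s$ from above by a functional supporting it at $y$. This shows that $y$ is a peak with $c=\varepsilon/2$.
\end{proof}

We will use two classical results. By Alexandrov's theorem~\cite[Theorem 14.25]{Vil}, at almost every point a finite convex function has a second-order expansion with a symmetric matrix, and every selection of its subgradients is differentiable there, with that matrix as derivative. By Stepanov's theorem~\cite[3.1.9]{Fed}, a map $F$ between Euclidean spaces is differentiable at almost every point $p$ at which $F(p+q)-F(p)=O(|q|)$.

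\begin{Le}\label{nopeak}
If $\Omega$ is regular and $B$ has a star at every point of $U_B$, then $B$ has no peaks.
\end{Le}
\begin{proof}
The balance relation in a star has the following consequence.
\begin{itemize}
\item[$(*)$] For each $x\in U_B$ and each linear $\ell$, the function $B+\ell$ is nondecreasing along some admissible leg at $x$.
\end{itemize}
Assume that there is a peak. Move it to the origin, and subtract $A$ from $B$ and $f$. Then, for some $c,\delta>0$,
\begin{equation}\label{normal}
\oB(0)=0,\qquad\oB(z)\le-c|z|^2\quad\text{and}\quad\of(z)\le-\delta\quad\text{for }z\in\Omega\text{ near }0.
\end{equation}
If $\zeta\in\intX\Omega$ and $(\zeta,0)$ satisfies the cone condition, then
\begin{equation}\label{radial}
B(\lambda\zeta)\ge\lambda B(\zeta),\qquad0<\lambda\le1.
\end{equation}
To see this, use concavity on $[\zeta,z_n]$ for interior points $z_n\to0$ with $B(z_n)\to0$.

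{\bf 1) Location of a peak.} If $0\in\intX\Omega$, then $0\in U_B$, and $(*)$ contradicts~\eqref{normal}. Suppose that $0\in\partial\Omega$ and $\Omega$ is convex near $0$. Take an interior point $x$ near $0$ with $B(x)$ close to $0$. Then $x\in U_B$. A leg at $x$ along which $B$ is nondecreasing stays in the small ball $c|z|^2\le-B(x)$. At its end $v$ the limit of $B$ exceeds $\of(v)$, and the cone condition holds by convexity. This again contradicts $(*)$. So every peak is a boundary point near which $h\in C^{1,1}$.

{\bf 2) Choice of a generic peak.} Let $N$ be a small closed ball centered at $0$, and put
\[
m(p)=\max_{z\in N\cap\Omega}\big(\oB(z)+p\cdot z\big).
\]
This is a finite convex function. Choose a maximizer $y(p)$ for each $p$. It is a subgradient of $m$ at $p$, and $|y(p)|\le|p|/c$. By the theorems of Alexandrov and Stepanov, there are arbitrarily small $p_0$ at which $m$ has a second-order expansion and both $y(p)$ and $\nabla h(y(p)')$ are differentiable.

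For such $p_0$, the point $y(p_0)$ is again a peak. Indeed, $\oB(y(p_0))\ge-|p_0|^2/c>-\delta$. Also, for small $q$,
\[
\oB(z)+p_0\cdot z\le m(p_0+q)-q\cdot z\le m(p_0)-q\cdot(z-y(p_0))+C|q|^2,
\]
and we may take $q=(z-y(p_0))/(2C)$. By Step 1, $y(p_0)\in\partial\Omega$.

We now work at this peak. After an affine change of variables and subtraction of an affine function, we have $p_0=0$, $y(0)=0$, $h(0)=0$, $\nabla h(0)=0$, and~\eqref{normal} holds with new constants. Moreover,
\[
m(p)=\tfrac12Hp\cdot p+o(|p|^2),\qquad y(p)=Hp+o(|p|),
\]
with a symmetric matrix $H$. Let $K>0$ be a Lipschitz constant of $\nabla h$. We claim the following.
\begin{itemize}
\item[$(**)$] If $z_t/\sqrt t\to\xi$ and $\oB(z_t)\ge-Ct$ along a sequence $t\to0+$, then $\nabla h(r\xi')/r$ has a limit as $r\to0+$.
\end{itemize}
For $q\in\ker H$ we have $-Ct+\sqrt t\,q\cdot z_t\le m(\sqrt t\,q)=o(t)$. So $q\cdot\xi\le C$ on $\ker H$, which means that $\xi=Hq_0$ for some $q_0$. Then $y(rq_0)=r\xi+o(r)$, and $\nabla h(r\xi')=\nabla h(y(rq_0)')+o(r)$. The claim follows from the differentiability of $\nabla h(y(p)')$ at $0$.

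{\bf 3) Choice of legs.} Fix a small open ball $N'$ centered at $0$ in which~\eqref{normal} holds. Put
\[
T=\{z\in N'\mid z_d>0,\ (0,z]\subseteq\intX\Omega\},\qquad b=\inf_{z\in T}\frac{-B(z)}{z_d}\ge0,\qquad a=\frac{c}{8K}.
\]
Choose $\zeta\in T$ with $B(\zeta)\ge-(b+a)\zeta_d$, and set $x_t=t\zeta/\zeta_d$ for small $t>0$. By Remark~\ref{transversal} and~\eqref{radial}, $B(x_t)\ge-(b+a)t$. In particular, $x_t\in U_B$. Apply $(*)$ with $\ell=(b-a)z_d$. We obtain an admissible leg at $x_t$ on which
\begin{equation}\label{lower}
B(z)\ge-(b-a)z_d-2at.
\end{equation}
Together with~\eqref{normal} and the definition of $b$, this gives two estimates for the points of the leg:
\begin{align}
c|z|^2&\le(b-a)z_d+2at&&\text{if }z\in N',\label{first}\\
z_d&\le2t&&\text{if }z\in T.\label{second}
\end{align}

{\bf 4) The blow-up.} Parametrize the leg as
\[
z_t(s)=x_t+s(\sqrt t\,e_t,\ t\sigma_t),\qquad0\le s<s_t\le\infty,\qquad|e_t|^2+\sigma_t^2=1.
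\]
Along a sequence $t\to0$ we have $(e_t,\sigma_t,s_t)\to(e,\sigma,s_*)$, with $s_*\in[0,\infty]$. For bounded $s$ put
\[
\psi_t(s)=1+\sigma_ts-h(z_t(s)')/t.
\]
This is the height of $z_t(s)$ above the boundary divided by $t$, so it is positive for $s<s_t$.

If $s_*<\infty$, the ends of the legs tend to $0$. By~\eqref{lower}, the limit of $B$ at each end exceeds $\of$ there. Hence the end lies on $\partial\Omega$ and violates the cone condition. By Remark~\ref{transversal}, $\psi_t(s_t)=\psi_t'(s_t)=0$. Since $|h(z')|\le K|z'|^2/2$, the first equality excludes $s_*=0$.

Fix $s\in(0,s_*)$. Then $z_t(s)/\sqrt t\to(se,0)$, and $B(z_t(s))\ge-Ct$ by~\eqref{lower}. So $(**)$ gives $\nabla h(re)=r\eta+o(r)$ for some $\eta$. With $Q=\eta\cdot e/2$ we have $h(re)=Qr^2+o(r^2)$ and $|Q|\le K|e|^2/2$. As $\nabla h$ is Lipschitz,
\[
\psi_t(s)\to\psi(s)=1+\sigma s-Qs^2
\]
in $C^1$ on bounded subintervals of $[0,\infty)$. If $s_*<\infty$, then $\psi=(1-s/s_*)^2$ and $\sigma=-2/s_*$. Whether $s_*$ is finite or not, $\psi\ge0$ on $[0,\infty)$, and hence $Q\le0$. There are three cases.

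\emph{The case $\sigma=0$.} Here $s_*=\infty$ and $|e|=1$. Dividing~\eqref{first} by $t$ and passing to the limit gives $cs^2\le b+a$ for every $s$, which is false.

\emph{The case $\sigma>0$.} Again $s_*=\infty$. Take $s=2/\sigma$ and $z=z_t(s)$, so that $z_d=(3+o(1))t$. Uniformly in $\lambda\in(0,1]$,
\[
h(\lambda z')=\lambda^2t\big(Qs^2+o(1)\big)<\lambda z_d.
\]
Thus $z\in T$ for small $t$, contrary to~\eqref{second}.

\emph{The case $\sigma<0$.} Nonnegativity of $\psi$ gives $\sigma^2\le-4Q\le2K|e|^2$. The number $s=1/|\sigma|$ is less than $s_*$, and the last coordinate of $z_t(s)$ is $o(t)$. Hence~\eqref{first} yields
\[
\frac{c}{2K}\le\frac{c|e|^2}{\sigma^2}\le2a=\frac{c}{4K},
\]
which is false as well.
\end{proof}

This completes the proof of Theorem~\ref{criterion}.

\begin{Rem}
Suppose that the whole boundary is of class $C^{1,1}$. In Step 4, failure of the cone condition was used only to obtain tangency, and the leg in Step 1 is transversal. By Remark~\ref{transversal}, the theorem therefore remains true if the third case in the definition of an admissible leg reads ``the leg is tangent to $\partial\Omega$ at $v$''.
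\end{Rem}

\section{On the smoothness of the boundary}
\begin{Ex}\label{rough}
Let $d\ge3$ and $0<\alpha<1-2/d$. There is a compact $C^{1,\alpha}$ domain with a bounded obstacle for which the majorant $B\equiv1$ has a star at every point of $U_B$, but differs from $\BG$ at interior points.
\end{Ex}
\begin{proof}
Put $n=d-1$ and $\beta=n(1-\alpha)-(1+\alpha)>0$. Let $r_k=\lambda^k$, where $\lambda>0$ is small enough in terms of $d$ and $\alpha$. Define
\[
h(z')=\sum_{j=1}^nh_j(z_j),\qquad h_j(t)=\sum_{k\ge1,\ k\equiv j\ (\mathrm{mod}\ n)}r_k^{1+\alpha}\sin(t/r_k).
\]
These lacunary series are of class $C^{1,\alpha}$. Let $\Omega$ be a compact $C^{1,\alpha}$ domain that coincides with $\{z_d\ge h(z')\}$ for $|z|<2$. Put $f=0$ for $|z|<1$ and $f=1$ elsewhere. Then $U_B=\{z\in\intX\Omega\mid|z|<1\}$.

{\bf 1) The majorant is not minimal.} Each $h_j'$ has a strict local maximum at $0$, so $h_j$ is not concave in any neighborhood of $0$. Hence there is a short closed interval $I_j$ near $0$ inside which $h_j$ lies strictly below its chord. Adding the chords and a suitable constant, we get an affine function $\mu$ that exceeds $h$ somewhere in the box $I=\prod I_j$ and is less than $h$ on $\partial I$. Apply Lemma~\ref{glue} with
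\[
W=\{z\mid z'\in I,\ z_d\le\mu(z'),\ |z|\le1\},\qquad A=1+z_d-\mu(z').
\]
Since the cap $W\cap\Omega$ is small, $A\ge0$ on it, and we obtain a smaller majorant.

{\bf 2) Stars exist.} Let $x\in U_B$ and $\tau=x_d-h(x')$. Choose $k\ge1$ with $10r_k^{1+\alpha}<\tau\le10r_{k-1}^{1+\alpha}$. Let $j\equiv k\pmod n$, let $e_j$ be the $j$th coordinate vector, and put $g(t)=h(x'+te_j)$. Write $g=P+S$, where $S$ collects the terms of $h_j$ with indices at least $k$. Then $|S|<\tau/5$ and $|P''|\le\kappa=2r_{k-n}^{\alpha-1}$. With $R=\sqrt{\tau/\kappa}$ we obtain
\begin{equation}\label{below}
-2\tau<g(t)-x_d-P'(0)t<0,\qquad|t|\le R.
\end{equation}
Moreover,
\[
\kappa R=\tau/R=\sqrt{\kappa\tau}\le\sqrt{20}\,\lambda^{\beta/2}r_k^\alpha\le r_k^\alpha/10,
\]
so $R>100r_k$. Hence at some $t_1\in[R/2,R]$ the derivative of the $k$th term equals $-r_k^\alpha$, and $g'(t_1)\le P'(0)-r_k^\alpha/2$.

Consider the slope $\phi(t)=(g(t)-x_d)/t$ on $(0,t_1]$. It tends to $-\infty$ at $0$. By~\eqref{below}, $\phi<P'(0)$ and $\phi(t_1)>P'(0)-4\tau/R>g'(t_1)$. The last inequality means that $\phi'(t_1)<0$. So $\phi$ first attains its maximum at some $t_*\in(0,t_1)$. The ray from $x$ in the direction $(e_j,\phi(t_*))$ first meets the graph of $h$ at $t=t_*$, and it stays in the epigraph up to $t=t_1$. The corresponding leg therefore either ends on the unit sphere, where $f=1$, or violates the cone condition. It is admissible in both cases.

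The same argument for negative $t$ gives an admissible leg on the other side. The two directions have the form $(e_j,P'(0)-\gamma_+)$ and $(-e_j,-P'(0)-\gamma_-)$ with $\gamma_\pm>0$. Together with the upward vertical leg, which ends on the unit sphere, they form a star.
\end{proof}

Thus $C^{1,1}$ is the only class $C^{1,\alpha}$, $0<\alpha\le1$, for which Theorem~\ref{criterion} holds in every dimension. For a fixed dimension $d\ge2$, we do not determine the critical exponent in the range $1-2/d\le\alpha\le1$.

\begin{thebibliography}{99}\small
\bibitem{CNS} L.~Caffarelli, L.~Nirenberg, J.~Spruck, \emph{The Dirichlet problem for the degenerate Monge--Amp\`ere equation}, Rev. Mat. Iberoamericana 2 (1986), 19--27.
\bibitem{DF} G.~De Philippis, A.~Figalli, \emph{Optimal regularity of the convex envelope}, Trans. Amer. Math. Soc. 367 (2015), 4407--4422.
\bibitem{D} E.~Dobronravov, \emph{Structure of minimal locally concave functions}, arXiv:2608.08783.
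\bibitem{Fed} H.~Federer, \emph{Geometric Measure Theory}, Springer, 1969.
\bibitem{Guan} B.~Guan, \emph{The Dirichlet problem for Monge--Amp\`ere equations in non-convex domains and spacelike hypersurfaces of constant Gauss curvature}, Trans. Amer. Math. Soc. 350 (1998), 4955--4971.
\bibitem{ISVZ} P.~Ivanisvili, D.~Stolyarov, V.~Vasyunin, P.~Zatitskii, \emph{Bellman functions on simple non-convex domains in the plane}, arXiv:2305.03523.
\bibitem{KP} R.~Kulkarni, U.~Pinkall, \emph{A canonical metric for M\"obius structures and its applications}, Math. Z. 216 (1994), 89--129.
\bibitem{Nov} M.~Novikov, \emph{Sufficient conditions for the minimality of biconcave functions}, St. Petersburg Math. J. 34 (2023).
\bibitem{Raj} V.~T.~Rajan, \emph{Optimality of the Delaunay triangulation in $\R^d$}, Discrete Comput. Geom. 12 (1994), 189--202.
\bibitem{She} J.~R.~Shewchuk, \emph{General-dimensional constrained Delaunay and constrained regular triangulations, I: Combinatorial properties}, Discrete Comput. Geom. 39 (2008), 580--637.
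\bibitem{SV} L.~Slavin, V.~Vasyunin, \emph{Sharp results in the integral-form John--Nirenberg inequality}, Trans. Amer. Math. Soc. 363 (2011), 4135--4169.
\bibitem{Son} H.~M.~Soner, \emph{Optimal control with state-space constraint I}, SIAM J. Control Optim. 24 (1986), 552--561.
\bibitem{SZ1} D.~Stolyarov, P.~Zatitskiy, \emph{Theory of locally concave functions and its applications to sharp estimates of integral functionals}, Adv. Math. 291 (2016), 228--273.
\bibitem{SZ2} D.~Stolyarov, P.~Zatitskiy, \emph{On locally concave functions on simplest non-convex domains}, arXiv:2204.12719.
\bibitem{Vil} C.~Villani, \emph{Optimal Transport: Old and New}, Springer, 2009.
\end{thebibliography}

\end{document}
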